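# Constrained Online Resource Allocation with Strategic Agents: Optimal Regret for Every Discount Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

A planner allocates one item in each of $T$ rounds to $K$ strategic agents, under $d$ long-term constraints with per-round budgets at least $\rho$. Dai, Golrezaei and Jaillet obtain $\tilde O((d+K^2)\sqrt T)$ welfare regret in one near-truthful equilibrium. They assume impatient agents, smooth consumptions and a fixed-point oracle. We remove all three assumptions. Our polynomial-time mechanism has regret at most $25\sqrt{\kappa T}$, where $\kappa\asymp\min\{d,\log(e+d\rho)/\rho\}$. The bound holds for every distribution, every common discount factor $\gamma\in(0,1]$, and every perfect Bayesian equilibrium, and these equilibria are exactly truthful. A matching lower bound holds even for non-strategic agents. The mechanism uses one extra message and transfers with losing agents. We also give an ordinary auction that uses neither and loses a logarithmic factor against impatient agents.

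## 1 Introduction

A computing cluster, a vehicle fleet or a mobile clinic is handed out repeatedly to the same users, and every use draws on budgets for energy, staff or money. Primal-dual algorithms manage these budgets by pricing them from past consumption. Users who know this can shade today's demand to lower tomorrow's prices.

Dai, Golrezaei and Jaillet (2025), henceforth DGJ, formulated this problem. Their mechanism freezes prices for long epochs, so that discounting erodes the gain from manipulation. To learn well despite the freezing, it uses a smoothness assumption and a fixed-point computation, whose efficient implementation they leave open. The approach gives no guarantee for patient agents. This suggests the following question.

> **(Q)** Can an efficient planner attain the optimal non-strategic regret, whatever the distribution and however patient the agents?

We show that it can. We let agents influence prices, and choose transfers under which this influence cannot hurt the planner's guarantee.

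### 1.1 Overview of Our Model

In each round, every agent has a private value for the item and a public consumption vector. These are drawn from a distribution that the agents know and the planner does not. Agents maximize discounted utility. The planner maximizes undiscounted welfare and may never exceed a budget. We call a mechanism *plain* if each agent sends one number in $[0,1]$ per round and only the winner pays. This is the protocol of DGJ.

### 1.2 Overview of Our Results

Let $\rho$ be the smallest per-round budget, and define
$$\bar\rho=\max\{\rho,1/d\},\qquad \alpha=\frac1{2+\ln(d\bar\rho)},\qquad \kappa=\frac1{\alpha\bar\rho}.$$
Thus $\kappa=2d$ if $d\rho\le1$, and $\kappa=(2+\ln(d\rho))/\rho\le 2d$ otherwise.

| | DGJ | Theorem 2 | Theorem 6 |
|---|---|---|---|
| Regret | $\tilde O((d+K^2)\sqrt T)$, for fixed $\rho,\gamma$ | $25\sqrt{\kappa T}$ | $O(\sqrt{\kappa T}\log T)$ |
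| Discounting | $\gamma<1$ | any common $\gamma\le1$ | $\gamma_i<1$, $T$ large |
| Distribution | independent, smooth | arbitrary | independent |
| Computation | fixed-point oracle | polynomial time | $O(Kd)$ per round |
| Equilibria covered | one | all | one |
| Reports | near-truthful in most rounds | exactly truthful | always within $4/T$ |
| Format | plain | extra message, transfers with all agents | plain |

**The optimal mechanism.** Theorem 2 is our main result. Theorem 7 shows that its regret is optimal jointly in $T$, $d$ and $\rho$, up to an absolute constant. Proposition 8 shows that, with patient agents, value reports alone cannot give both exact truthfulness and sublinear regret.

**Plain mechanisms.** Corollary 4 encodes the optimal mechanism in the plain protocol, so it strengthens the guarantee of DGJ in their own model. That encoding is a formal device. Theorem 6 gives a practical alternative in which the winner pays between zero and their bid.

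### 1.3 Related Literature

**Non-strategic allocation.** Regret of order $\sqrt T$ is classical (Balseiro et al., 2023). The competitive ratios of Agrawal and Devanur (2015) and Devanur et al. (2019) correspond to regret $O(\sqrt{T\log d/\rho})$. We have not found the joint rate $\sqrt{\kappa T}$ in the literature. Our prices are those of a cost-function market maker (Abernethy et al., 2013). The potential is of the Tsallis type (Audibert and Bubeck, 2009), with an exponent tuned as in Eldowa et al. (2023). Our lower bound combines the rare marginal types of Arlotto and Gurvich (2019) with the bit-string resources of Agrawal et al. (2014).

**Learning from strategic agents.** DGJ is the closest work. Yin et al. (2022) treat identical agents with share constraints. Without long-term constraints, Amin et al. (2013) and Huh and Kandasamy (2024) obtain regret that grows with the agents' patience, and show that this is unavoidable for revenue under posted prices. Theorem 6 interleaves independent copies of an algorithm, as Weinberger and Ordentlich (2002) do for delayed feedback.

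**Dynamic mechanism design.** Our transfers follow Groves (1973), the team mechanism of Athey and Segal (2013), and the pivot mechanism of Bergemann and Välimäki (2010). Bergemann and Bojko (2026) remove the common prior from the latter two by having agents report their distributions. Csóka (2025) also elicits distributions, to obtain utility guarantees. A team mechanism implements the policy that is optimal under the agents' own discounting. For $\gamma=1$, it would give one good equilibrium, provided the planner solves the dynamic program. Our planner solves no dynamic program, does not know $\gamma$, and obtains undiscounted welfare in every equilibrium. We use the softmax rule of Huang and Kannan (2012) and the random-price sale of Becker et al. (1964), which DGJ also use. Our analysis is related to the fact that a no-regret learner holds its opponent to the value of a zero-sum game (see Deng et al., 2019).

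## 2 Problem Formulation

**Notations.** Let $[n]=\{1,\dots,n\}$. Vector inequalities are coordinatewise, and $H$ denotes entropy. For scores $s$ on a finite set and a temperature $\sigma>0$, $\operatorname{softmax}(s)$ is the distribution proportional to $e^{s_x/\sigma}$. It is the unique maximizer of $\langle q,s\rangle+\sigma H(q)$, and the maximum is at least $\max_x s_x$.

### 2.1 Values, Consumptions, and Equilibrium

In round $t$, agent $i\in[K]$ has a private value $v_{t,i}\in[0,1]$ and a public consumption $c_{t,i}\in[0,1]^d$. The pairs $(v_t,c_t)$ are i.i.d. with an arbitrary law $F$. We call $F$ *independent* if $v_{t,1},\dots,v_{t,K},c_t$ are independent.

The agents send messages simultaneously. The planner then chooses an outcome $i_t\in\{0\}\cup[K]$ and payments $p_{t,i}\in\mathbb R$. Outcome $0$ has zero value and zero consumption. Messages, outcomes and payments become public. Agent $i$ maximizes
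$$\mathbb E\sum_{t=1}^T\gamma^t\big(v_{t,i}\mathbb 1[i_t=i]-p_{t,i}\big),\qquad \gamma\in(0,1].$$
The mechanism may not depend on $F$ or $\gamma$.

In a *perfect Bayesian equilibrium* (PBE), every agent's strategy is optimal at every information set. Beliefs about the others' values obey Bayes' rule where it applies, and future draws are believed to be fresh samples from $F$. This implies the ex-ante condition that DGJ use as their definition.

### 2.2 Feasibility and Regret

Resource $j$ has budget $T\rho_j$, where $\rho_j\in(0,1]$ and $\rho=\min_j\rho_j$. Write $g_{t,i,j}=c_{t,i,j}/\rho_j\le1/\rho$. A mechanism is *feasible* if $\sum_tg_{t,i_t}\le T\mathbf 1$ always holds. Its *regret* is the expected welfare of the best feasible allocation in hindsight, minus $\mathbb E\sum_tv_{t,i_t}$.

Let $\mathrm{OPT}\le1$ be the supremum of $\mathbb Ev_x$ over random outcomes $x$, jointly distributed with $(v,c)\sim F$, such that $\mathbb Eg_x\le\mathbf 1$.

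**Lemma 1.** *Let $m\ge n$. Any allocation of $n$ rounds, even a clairvoyant or fractional one, with $\sum_tg_{t,i_t}\le m\mathbf 1$ has expected welfare at most $m\,\mathrm{OPT}$.*

*Proof.* Choose a uniformly random round, and sample its outcome if it is fractional. Keep that outcome with probability $n/m$, and otherwise use $0$. The resulting $x$ has $\mathbb Eg_x\le\mathbf 1$, and $\mathbb Ev_x$ is the expected welfare divided by $m$. ∎

We assume $T\ge100\kappa$, since otherwise regret $10\sqrt{\kappa T}$ is trivial. Set
$$S=\sqrt{\kappa T}\ge20,\qquad \beta=S/T\le0.1,\qquad L=\mathrm{OPT}-23\beta .$$
Agent $i$ is *eligible* in round $t$ if $g_{t,i}\le S\mathbf 1$. Every agent is always eligible when $d\rho\ge1$ or $T\ge\rho^{-2}$.

## 3 Primal Design: A Team Mechanism with Credits

### 3.1 Challenge: Aligning Two Time Horizons

Paying each agent the others' values makes all agents maximize discounted welfare. An impatient team, however, would spend the budget early. We therefore also pay the agents a *credit* for conserving resources.

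The credits come from a dual subroutine, constructed in Section 4, that maintains a stock vector $z$. Given $z$ and $c$, it specifies a set $\mathcal A$ of admissible outcomes, consisting of $0$ and some eligible agents. Each $x\in\mathcal A$ has a next stock $z^x$ and a bounded credit $\phi(x)$. We need two properties.

- **(P1) Bounded exposure.** Any sequence of $n\le T$ admissible outcomes satisfies $\sum_tg_{t,i_t}\le(S+(1-2\beta)n)\mathbf 1$ and $\sum_t\phi_t(i_t)\le S$.
- **(P2) A guarantee at every stock.** For every $F$ and every stock, $\mathbb E\max_{x\in\mathcal A}(v_x+\phi(x))\ge L$.

### 3.2 Algorithmic Design: Corrections, Transfers, and Audits

Let $\sigma=1/(T\ln(K+1))$ and $\epsilon=T^{-2}$. Let $\Lambda_{n,i}$ be the largest reported welfare of a fractional allocation of rounds $1,\dots,n$ to eligible agents other than $i$, subject to $\sum g\le n\mathbf 1$. With $\Lambda_{0,i}=0$, define the pivot term
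$$h_{t,i}=\Lambda_{t,i}-\Lambda_{t-1,i}-23\beta .$$
It depends neither on agent $i$'s messages nor on the stock.

> **Mechanism 1.** While the mechanism is open, round $t$ runs as follows.
>
> 1. Each agent reports $u_{t,i}\in[0,1]$, and we set $u_{t,0}=0$. At the same time, agent 1, the *steward*, sends a *correction* $w_t\in\mathbb R^{K+1}$, indexed by outcomes.
> 2. **Audit.** With probability $\epsilon$, draw an agent $i$ and a price $P\in[0,1]$ uniformly. Sell to $i$ at price $P$ if $i$ is eligible and $u_{t,i}\ge P$. Then close, making no further allocations or payments.
> 3. **Regular round.** Otherwise, draw $i_t$ from $q_t=\operatorname{softmax}(u_t+\phi_t+w_t)$ on $\mathcal A_t$. Set $z_{t+1}=z_t^{i_t}$, and charge every agent
> $$p_{t,i}=h_{t,i}-u_{t,i_t}\mathbb 1[i_t\ne i]-\phi_t(i_t)-\sigma H(q_t).$$

The correction lets the agents act on their forecast of future stocks without distorting their value reports. The softmax and the audit make best responses strict. Each round needs $O(Kd)$ elementary operations for the allocation and $K$ linear programs for the pivot terms.

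### 3.3 Guarantee: Truthfulness and Optimal Regret

**Theorem 2 (Main theorem).** *Mechanism 1 is feasible. For every $F$ and every $\gamma\in(0,1]$, it has a PBE, and every PBE has the following properties.*

1. ***Truthfulness.** After every history at which the mechanism is open, every eligible agent reports $u_{t,i}=v_{t,i}$.*
2. ***Efficiency.** The regret is at most $25\sqrt{\kappa T}$.*
3. ***Participation.** Every agent's expected discounted utility is nonnegative.*

*Moreover, for arbitrary messages, the total net subsidy to each agent is at most $26\sqrt{\kappa T}$.*

The equilibrium correction solves a dynamic program that involves $F$ and $\gamma$. The regret guarantee does not depend on anyone solving it.

**Proposition 3 (Uninformed agents).** *If all agents report truthfully and $w_t\equiv0$, the regret is at most $25\sqrt{\kappa T}$. An agent who uses any discount weights $1\ge\delta_1\ge\dots\ge\delta_T\ge0$ gains at most $26\sqrt{\kappa T}$ by deviating from this profile.*

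**Corollary 4 (The plain protocol).** *Suppose $T\ge\rho^{-2}$, and let $\eta>0$. There is a feasible plain mechanism that has a PBE for every $F$ and $\gamma\in(0,1]$. Every PBE has regret at most $25\sqrt{\kappa T}$, and satisfies $|u_{t,i}-v_{t,i}|\le\eta$ for all agents while the mechanism is open.*

### 3.4 Proof Sketch of Theorem 2

Under truthful reports, agent $i$ earns $\ell_t-h_{t,i}$ in a regular round, where
$$\ell_t=v_{t,i_t}+\phi_t(i_t)+\sigma H(q_t)$$
is the same for all agents. Backward induction shows that every PBE maximizes the discounted sum of the $\ell_t$.

By (P2), the team can secure $L$ per round from any stock. Hence every discounted tail of $\mathbb E\ell_t-L$ is nonnegative. The undiscounted sum is a nonnegative combination of these tails, so it is nonnegative too. By (P1), credits account for at most $S$ of that sum, and essentially all the rest is welfare. Appendix B contains the full proofs.

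## 4 Dual-Update Subroutine: Barrier Prices

Let $r=1-2\beta$ and $a=Sd^{-\alpha}$. For $s>0$, define
$$y(s)=(a/s)^{1/\alpha},\qquad \psi(s)=\int_s^\infty y(s')\,ds'=\frac{\alpha}{1-\alpha}\,s\,y(s),\qquad \Phi(z)=\sum_{j=1}^d\psi(z_j).$$
Here $y(z_j)$ is the marginal price of resource $j$. Stocks lie in $[a/2,\infty)^d$ and start at $z_1=S\mathbf 1$. Set
$$z^x=z+r\mathbf 1-g_x,\qquad \phi(x)=\Phi(z)-\Phi(z^x).$$
The set $\mathcal A$ consists of $0$ and the eligible agents $x$ with $z^x\ge(a/2)\mathbf 1$.

**Theorem 5 (Barrier prices).** *This subroutine satisfies (P1) and (P2).*

The credits telescope, which gives (P1). For (P2), a request that costs more than $1$ can be rejected at a profit. This bounds the second-order loss without any smoothness of $F$. The proof is in Appendix A.

## 5 Extension: An Ordinary Auction for Impatient Agents

> **Mechanism 2.** Split the rounds into $D$ *lanes* according to $t\bmod D$. A lane with $T_k$ rounds runs its own copy of the subroutine, with horizon $T_k$. Round each consumption up to a multiple of $\rho_j/T$, capped at $1$. Draw $i_t$ from $q(u)=\operatorname{softmax}(u+\phi)$ on the lane's admissible set, with $\sigma$ as before. If agent $i$ wins, they pay
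> $$u_i-\frac1{q_i(u)}\int_0^{u_i}q_i(s,u_{-i})\,ds\ \in[0,u_i].$$

This is the payment rule of Myerson (1981), and the integral has a closed form.

**Theorem 6 (Interleaved auction).** *Let $F$ be independent, and let the agents have discount factors $\gamma_i\le\gamma<1$. Suppose $T\ge101\kappa D$, and put $\Delta=2\gamma^D/(1-\gamma^D)$. Mechanism 2 is feasible. It has a PBE in which $|u_{t,i}-v_{t,i}|\le\Delta$ after every history, and the regret is at most*
$$25\sqrt{\kappa DT}+2\Delta T.$$

The choice $D=\lceil\ln^2T\rceil$ needs no knowledge of $\gamma$. Once $\ln T\ge1/(1-\gamma)$, it gives $\Delta\le4/T$ and regret $O(\sqrt{\kappa T}\log T)$. If a bound $\gamma$ is known, $D=\lceil\ln T/(1-\gamma)\rceil$ gives regret $O(\sqrt{\kappa T\log T/(1-\gamma)})$.

Delaying prices is not by itself enough for our equilibrium argument. With a shared budget, today's outcome can change a rival's bid tomorrow. Separate lanes close this channel exactly. The proof is in Appendix C.

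## 6 Lower Bounds

**Theorem 7 (Optimality).** *There are absolute constants $c,T_0>0$ with the following property. For all $K\ge3$, $d\ge2$, $\rho\le1/2$ and $T\ge T_0$, with all budgets equal to $T\rho$, there is an independent $F$ under which every feasible online algorithm has regret at least $c\min\{T,\sqrt{\kappa T}\}$. This holds even if the algorithm knows $F$ and observes the true values.*

A mechanism together with the agents' strategies is an online algorithm. The minimax regret in this range is therefore $\Theta(\min\{T,\sqrt{\kappa T}\})$, with or without incentives.

**Proposition 8 (Value reports alone do not suffice).** *Let $K=d=1$, $c_t\equiv1$, $\rho=1/2$ and $\gamma=1$, and let $T$ be even. Consider a feasible mechanism with integrable payments that receives only one report in $[0,1]$ per round. If truthful reporting is optimal for every finitely supported $F$, then the regret for values uniform on $\{0,1/2\}$ is at least $(T-\sqrt T)/8$.*

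Both proofs are in Appendix D.

## 7 Conclusion and Future Directions

Strategic behavior changes the minimax regret by at most a constant factor, for every common discount factor. Two questions remain open. First, can this rate be attained for patient agents when only winners pay, and payments lie between zero and the bid? Corollary 4 uses large payments of both signs, and Theorem 6 needs impatience. Second, can Theorem 2 be extended to unequal discount factors near $1$? For those we prove only the approximate equilibrium of Proposition 3.

# Technical Appendices

## A Proof of Theorem 5

For (P1), the stocks stay positive, so $\sum_{t\le n}g_{t,i_t}\le(S+rn)\mathbf 1$. Since $y(S)=1/d$, $\alpha\le1/2$ and $\Phi\ge0$, the credits sum to at most $\Phi(S\mathbf 1)=\frac{\alpha}{1-\alpha}S\le S$. They are bounded because stocks are at least $a/2$.

For (P2), fix $z$ and write $y_j=y(z_j)$ and $Y=\sum_jy_j$. Note that $\psi'=-y$, and that $\psi''(s)=y(s)/(\alpha s)$ is decreasing. Define
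$$\theta=\frac{\bar\rho^{\,\alpha-1}}{\alpha a}=(d\bar\rho)^\alpha\beta\le e\beta<0.28 .$$
Then $1/(\alpha a)\le\theta$. There are two regimes.

- **Regime I** ($d\rho\le1$): $\alpha=1/2$, $\kappa=2d$ and $a=\sqrt{2T}$.
- **Regime II** ($d\rho>1$): $\bar\rho=\rho$ and $1/\rho\le\kappa\le S$.

**Step 1: High prices.** Suppose $Y\ge2$. Taylor's formula and $z_j\ge a/2$ give
$$\phi(0)\ge\sum_j\Big(ry_j-\frac{r^2y_j}{2\alpha z_j}\Big)\ge rY(1-\theta)\ge1\ge L .$$
From now on, assume $Y<2$. Then $z_j=ay_j^{-\alpha}\ge a/\sqrt2$.

**Step 2: A comparison outcome.** Take any random outcome $x^*$ with $\mathbb Eg_{x^*}\le\mathbf 1$. First replace it by $0$ when it is ineligible. This never happens in Regime II. In Regime I, it has probability at most $d/S=\beta/2$, by Markov's inequality.

Next replace the outcome by $0$ when $\sum_jy_jg_j>1$. This can only increase $v-\sum_jy_jg_j$. The resulting outcome $x$, with consumption $g=g_x$, satisfies
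$$\mathbb E\Big[v_x-\sum_jy_jg_j\Big]\ge\mathbb Ev_{x^*}-\frac\beta2-Y,\qquad \mathbb Eg_j\le1,\qquad g_j\le\min\Big\{\frac1{y_j},\frac1\rho,S\Big\}.\tag{1}$$

**Step 3: Admissibility.** In Regime I,
$$g_j\le\sqrt{S/y_j}=z_j\sqrt{\beta/2}\le z_j/4 .$$
In Regime II,
$$g_j\le y_j^{-\alpha}\rho^{\alpha-1}=\alpha\theta z_j .$$
In both cases $g_j\le\alpha z_j/2$. Hence $z_j^x\ge\frac34z_j\ge a/2$, so $x\in\mathcal A$.

**Step 4: The second-order loss.** On $[(1-\alpha/2)z_j,\infty)$, we have
$$\psi''\le(1-\alpha/2)^{-(1+\alpha)/\alpha}\psi''(z_j)\le e\,\psi''(z_j),$$
because $-\ln(1-\alpha/2)\le2\alpha/3$. Therefore
$$\phi(x)\ge\sum_jy_j(r-g_j)-\frac e2\sum_j\frac{y_j}{\alpha z_j}(1+g_j^2).\tag{2}$$
Here $\sum_jy_j/(\alpha z_j)\le2\sqrt2\,\theta$. By (1),
$$\sum_j\frac{y_j\,\mathbb Eg_j^2}{\alpha z_j}\le\frac1{\alpha a}\sum_jy_j^\alpha\min\{1,y_j/\rho\}\le2\theta .$$
In Regime I, the last inequality follows from $\sum_j\sqrt{y_j}\le\sqrt{2d}$. In Regime II, it follows from $\min\{1,y_j/\rho\}\le(y_j/\rho)^{1-\alpha}$.

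Combining (1) and (2), and using $(1-r)Y\le4\beta$, gives
$$\mathbb E[v_x+\phi(x)]\ge\mathbb Ev_{x^*}-\Big(\frac12+4+e^2(1+\sqrt2)\Big)\beta\ge\mathbb Ev_{x^*}-23\beta .$$
Taking the supremum over $x^*$ proves (P2). ∎

## B Proofs for the Team Mechanism

We use the following consequence of summation by parts.

> **(A)** If all partial sums of $(b_t)$ are at most $M\ge0$, and $1\ge\delta_1\ge\delta_2\ge\dots\ge0$, then $\sum_t\delta_tb_t\le M$.

### B.1 Proof of Theorem 2

**Step 1: The team's value.** Let $\hat\gamma=\gamma(1-\epsilon)$ and $V_{T+1}=0$. Define recursively
$$W_t(x)=\hat\gamma V_{t+1}(z^x),\qquad V_t(z)=\mathbb E\max_{q}\big\{\langle q,v+\phi+W_t\rangle+\sigma H(q)\big\},$$
where $q$ ranges over distributions on $\mathcal A$. These functions are bounded and Borel. The vector $W_t$ depends only on the public quantities $t$, $z$ and $c$. By (P2) and backward induction,
$$V_t(z)\ge L\sum_{s=t}^T\hat\gamma^{s-t}\qquad\text{for every stock }z.\tag{3}$$

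**Step 2: Every PBE is truthful.** Fix a PBE. We prove two claims by backward induction on $t$, for all histories at which the mechanism is open.

- **(a)** In round $t$, eligible agents report truthfully, and $w_t-W_t$ is constant on $\mathcal A_t$.
- **(b)** Before the round-$t$ draw, agent $i$'s continuation utility, discounted to round $t$, is $(1-\epsilon)V_t(z_t)+B_{t,i}$. The bounded term $B_{t,i}$ depends only on past consumptions and the past reports of the other agents.

Claim (b) holds at $T+1$ with $B_{T+1,i}=0$. Assume it holds at $t+1$. Fix $c_t$, agent $i$'s value $v_i$, and the other agents' round-$t$ messages.

If $i$ is eligible and is audited, their expected utility is
$$\int_0^{u_i}(v_i-P)\,dP=\tfrac12\big(v_i^2-(u_i-v_i)^2\big).$$
Up to terms that do not depend on their own message, their total payoff is therefore
$$-\frac{\epsilon}{2K}\,\mathbb 1[i\text{ eligible}]\,(u_i-v_i)^2+(1-\epsilon)\Big(\big\langle q_t,(v_i,u_{-i})+\phi_t+W_t\big\rangle+\sigma H(q_t)\Big).\tag{4}$$
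The omitted terms include $h_{t,i}$ and $B_{t+1,i}$. The second term of (4) is uniquely maximized at $q_t=\operatorname{softmax}((v_i,u_{-i})+\phi_t+W_t)$.

For the steward, the message $(v_1,W_t)$ maximizes both terms, whatever the other reports are. A false report by an eligible steward makes the first term strictly smaller. If the report is truthful or the steward is ineligible, any $w_t$ with $w_t-W_t$ nonconstant on $\mathcal A_t$ makes the second term strictly smaller. These comparisons hold for every $u_{-1}$, and hence under any beliefs. So the steward satisfies (a) at every information set.

Given this correction, a truthful report maximizes both terms of (4) for every other agent. For an eligible agent, it is the unique maximizer. Reports of ineligible agents affect no allocation or payment. This proves (a).

Under (a), the expected value of the bracket in (4) is $V_t(z_t)$. What remains of the continuation utility is the expected audit surplus and $(1-\epsilon)\mathbb E[-h_{t,i}+\gamma B_{t+1,i}]$. These depend only on the variables allowed in (b), which proves (b).

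The same computation shows that the profile $u_t=v_t$, $w_t=W_t$ admits no profitable one-round deviation, under any beliefs. The horizon is finite and payoffs are bounded, so this profile is a PBE with any Bayes-consistent beliefs.

**Step 3: Regret.** Consider the process in which agents play the equilibrium and no audit occurs. In it,
$$\mathbb EV_t(z_t)=\mathbb E\ell_t+\hat\gamma\,\mathbb EV_{t+1}(z_{t+1}).$$
Put $R_t=\mathbb EV_t(z_t)-L\sum_{s=t}^T\hat\gamma^{s-t}$. By (3), $R_t\ge0$, and $R_{T+1}=0$. Since $\mathbb E\ell_t-L=R_t-\hat\gamma R_{t+1}$,
$$\sum_{t=1}^T(\mathbb E\ell_t-L)=R_1+(1-\hat\gamma)\sum_{t=2}^TR_t\ge0 .$$
The credits total at most $S$, and the entropy terms total at most $1$. The expected welfare of this process is thus at least $T\,\mathrm{OPT}-24S-1$.

Audits are exogenous, and one occurs with probability at most $1/T$. They therefore reduce expected welfare by at most $1$. By Lemma 1, the regret is at most $24S+2\le25S$.

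**Step 4: Feasibility, participation, and subsidies.** Regular rounds consume at most $S+(1-2\beta)T=T-S$ of each normalized resource. There is at most one audit, and it consumes at most $S$. Hence the mechanism is feasible.

In equilibrium, Lemma 1 gives
$$\sum_{t\le n}\mathbb Eh_{t,i}=\mathbb E\Lambda_{n,i}-23\beta n\le nL\qquad\text{for all }n.$$
By (A) and (3), $\sum_t\hat\gamma^{t-1}\mathbb Eh_{t,i}\le V_1(z_1)$. Agent $i$'s expected utility is $\hat\gamma$ times the slack in this inequality, plus a nonnegative audit surplus. It is therefore nonnegative.

Finally, consider any $n\ge1$ regular rounds with arbitrary messages. By (P1), the allocation to agents other than $i$, scaled by $n/(n+S)$, is feasible for $\Lambda_{n,i}$. Their reported welfare is thus at most $\Lambda_{n,i}+S$. Agent $i$'s payments sum to at least
$$\Lambda_{n,i}-23S-(\Lambda_{n,i}+S)-S-1\ge-26S,$$
and audit payments are nonnegative. ∎

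### B.2 Proof of Proposition 3

Again consider the process without audits. With truthful reports and $w_t\equiv0$, (P2) gives $\mathbb E\ell_t\ge L$ in every round. The regret bound follows as in Step 3.

If only agent $i$ deviates, they still earn $\ell_t-h_{t,i}$ in each regular round, and the law of $h_{t,i}$ is unchanged. Their audit surplus cannot increase. By (P1) and Lemma 1, every deviation satisfies
$$\sum_{t\le n}\mathbb E\ell_t\le(n+S)\mathrm{OPT}+S+1\le nL+26S\qquad\text{for all }n.$$
Apply (A) to $b_t=\mathbb E\ell_t-L$, with weights $\delta_t(1-\epsilon)^t$. ∎

### B.3 Proof of Corollary 4

Partition $[0,1]$ into nondegenerate intervals $J$ of length at most $\eta$. For each one, fix a Borel isomorphism $J\to J\times\mathbb R^{K+1}$. One exists because any two uncountable standard Borel spaces are isomorphic. Use these maps to decode the steward's number into a value report and a correction. The set of decoded messages is the same as before, and the number sent is within $\eta$ of the decoded report.

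Next, remove all payments from regular rounds, and give those rounds probability $1-2\epsilon$. With the remaining probability $\epsilon$, hold a *settlement*. Give the item to a uniformly random agent $i$, charge them $K(1-2\epsilon)\bar p_{t,i}/\epsilon$, and close. Here $\bar p_{t,i}$ is the mean under $q_t$ of the regular payment in Mechanism 1. All agents are eligible, so feasibility is preserved.

Expected payoffs are those of Mechanism 1 with $1-\epsilon$ replaced by $1-2\epsilon$, plus a term $\epsilon v_{t,i}/K$ that no message affects. Steps 1–3 apply, and the regret is at most $24S+3\le25S$. ∎

## C Proof of Theorem 6

Every lane has $T_k\ge100\kappa$ rounds. Feasibility follows by summing (P1) over the lanes. Because of the rounding, only finitely many stocks and rounded consumptions can occur.

**Step 1: Construction of the equilibrium.** We construct strategies by backward induction. They depend only on $t$, the stock $z$ of the current lane, the rounded consumptions, and the agent's own current value.

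Let $U_{t,i}(z)$ be agent $i$'s expected utility from rounds $t,t+D,t+2D,\dots$, discounted to round $t$. It is zero for $t>T$. Utility in any round lies in $[-1,1]$, so $|U_{t,i}|\le1/(1-\gamma^D)$.

Given $t$, $z$ and the rounded consumptions, consider the one-shot Bayesian game with payoffs
$$q_i(u)(v_i-u_i)+\int_0^{u_i}q_i(s,u_{-i})\,ds+\gamma_i^D\sum_{x\in\mathcal A}q_x(u)\,U_{t+D,i}(z^x).\tag{5}$$
A finite-player Bayesian game with independent types, compact metric type and action spaces, and continuous payoffs has an equilibrium in behavioral strategies (Milgrom and Weber, 1985, Theorem 1). Choose one. On the null set of types that are not best responding, use the smallest best response. Let inadmissible agents, whose reports affect nothing, report truthfully. This defines play in round $t$, and hence $U_{t,i}$.

Future play in the other lanes does not depend on anything done in round $t$. So (5) is agent $i$'s entire continuation payoff, up to a term that their report does not affect. There is no profitable one-round deviation after any history, and the profile is a PBE.

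**Step 2: Near-truthfulness.** For an admissible agent $i$, we have $\partial q_i/\partial u_i>0$. Conditional on $i$ not winning, the softmax distribution does not depend on $u_i$. The derivative of (5) in $u_i$ is therefore
$$\frac{\partial q_i}{\partial u_i}\,(v_i-u_i+\xi),$$
where $\xi$ is $\gamma_i^D$ times the difference between $U_{t+D,i}(z^i)$ and an average of the other continuation values. Thus $|\xi|\le\Delta$.

For every $u_{-i}$, the payoff strictly increases below $v_i-\Delta$ and strictly decreases above $v_i+\Delta$. Every best response is within $\Delta$ of $v_i$.

**Step 3: Regret.** Rounding raises each $g_j$ by at most $1/T$. Keeping an outcome with probability $T/(T+1)$ shows that rounding lowers $\mathrm{OPT}$ by at most $1/T$. By Step 2 and the softmax formula,
$$\langle q,v+\phi\rangle\ge\max_{x\in\mathcal A}(v_x+\phi(x))-2\Delta-1/T .$$
By (P1) and (P2), lane $k$ has expected welfare at least
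$$T_k\big(\mathrm{OPT}-2\Delta-2/T\big)-24\sqrt{\kappa T_k}.$$
Sum over the lanes, and use $\sum_k\sqrt{T_k}\le\sqrt{DT}$ and Lemma 1. ∎

## D Proofs of the Lower Bounds

### D.1 Proof of Theorem 7

**Step 1: Parameters.** Let $n_0\ge256$ be a sufficiently large absolute constant, and let $T\ge n_0$. We need positive integers $m,b$ with $m\le1/(2\rho)$ and $m2^b\le d$.

- If $d\rho\le1$, take $m=\lfloor d/2\rfloor$ and $b=1$.
- Otherwise, take $m=\lfloor1/(2\rho)\rfloor$ and $b=\lfloor\log_2(2d\rho)\rfloor$.

In both cases $mb\ge\kappa/16$. If necessary, decrease $m$ or $b$ by one at a time until $mb\le T/n_0$. Each step at most halves the product. With $Q=mb$, we obtain
$$Q=\Omega(\min\{\kappa,T\}),\qquad n:=T/Q\ge n_0 .$$

**Step 2: The instance.** Form $m$ groups of resources, each indexed by $\{0,1\}^b$. A *cell* is a group together with a bit position, so there are $Q$ cells. Its *sides* $0$ and $1$ are the resources of the group with that bit equal to $0$ and $1$.

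Let $C=\lceil T/(2m)\rceil$. A request consumes $\rho T/C\le1$ of every resource that it uses, so each resource can support $C$ requests. All the following choices are independent.

- Agent 1 has value $1$ with probability $1/5$, and otherwise $0$. They use a uniform side of a uniform cell.
- Agent 2 has value $1/8$ with probability $n^{-1/2}$, and otherwise $0$. They use side $1$ of a uniform cell.
- Agent 3 has value $1/4$ and uses all resources of a uniform group.

Any other agents have value zero. Call a round *main* if agent 1's value is positive. Call it *marginal* if agent 1's value is zero and agent 2's is positive. Otherwise call it *filler*. Assign the round to the cell or group of agent 1, 2 or 3, respectively. A round is filler with probability at least $3/4$.

For cell $k$, let $N_k^0,N_k^1$ count its main rounds on each side, and put $I_k=N_k^0-N_k^1$. Let $M_k$ count its marginal rounds. Let $\mu_k\le M_k$ count those in which agent 2 is served.

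**Step 3: Comparison with hindsight.** For any allocation, let $n_k^0,n_k^1$ count the served positive-value requests of agents 1 and 2 on each side of cell $k$. In each group, some resource carries $\sum_k\max\{n_k^0,n_k^1\}$ such requests, together with all the group's requests from agent 3. The welfare of a feasible allocation is therefore at most $mC/4+\Gamma$, where
$$\Gamma=(\text{welfare from agents 1 and 2})-\tfrac14\sum_k\max\{n_k^0,n_k^1\}.$$
Switching any main round to agent 1 increases $\Gamma$, because $1>\frac14+\frac18$. Hence
$$\text{welfare}\le\frac{mC}4+\sum_k\Big(\frac78(N_k^0+N_k^1)-\frac18|\mu_k-I_k|\Big).\tag{6}$$
Let $\mu_k^*$ be the projection of $I_k$ onto $[0,M_k]$. Then
$$|\mu_k-I_k|-|\mu_k^*-I_k|=|\mu_k-\mu_k^*|.$$

Call a group *good* if it has at most $C$ non-filler rounds and at least $C$ filler rounds. In a good group, hindsight attains that group's part of (6) with $\mu_k=\mu_k^*$. It serves all main rounds and $\mu_k^*$ marginal rounds in each cell, then fills the remaining capacity with agent 3.

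By Chernoff's bound, a group is bad with probability $e^{-\Omega(T/m)}$. Its part of (6) is at most $C/4$ plus its number of rounds, which has $L^2$ norm $O(T/m)$. By Cauchy–Schwarz, serving nothing in a bad group costs $O(1)$ in expectation per group. Consequently,
$$\text{regret}\ge\frac18\sum_k\mathbb E|\mu_k-\mu_k^*|-O(m).\tag{7}$$

**Step 4: Online mistakes.** A marginal round of cell $k$ is a *mistake* if agent 2 is served and $I_k\le0$, or if agent 2 is not served and $I_k\ge M_k$. The number of mistakes is at most $|\mu_k-\mu_k^*|$.

Fix $t\le T/2$. Computed over the rounds before $t$, the quantity $|I_k|+M_k$ has mean at most $2\sqrt n$. It is therefore at most $4\sqrt n$ with probability at least $1/2$. Independently, round $t$ is marginal for cell $k$ with probability $4/(5Q\sqrt n)$. Condition on these two events, on the history, and on the decision in round $t$.

The later contributions to $I_k$, and those to $I_k-M_k$, are each a sum of i.i.d. variables in $\{-1,0,1\}$. Each sum has mean in $[-\sqrt n,0]$ and variance at least $n/10$. By the Berry–Esseen theorem, each is within $O(n^{-1/2})$ of a Gaussian in Kolmogorov distance.

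For large $n_0$, both $I_k\le0$ and $I_k\ge M_k$ therefore have conditional probability at least an absolute constant $c_0>0$. Either decision is a mistake with probability at least $c_0$. Summing over $t\le T/2$ gives
$$\mathbb E|\mu_k-\mu_k^*|=\Omega\big(T/(Q\sqrt n)\big)=\Omega(\sqrt n).$$
Since $m\le Q$ and $n_0$ is large, (7) is $\Omega(Q\sqrt n)=\Omega(\sqrt{QT})$. This proves the theorem. ∎

### D.2 Proof of Proposition 8

**Step 1: Utility is affine in $F$.** Let $\chi_t(s)$ be the probability of allocation in round $t$ after the reports $0,\dots,0,s$. It does not depend on $F$. Let $G_t(v;F)$ be the expected utility from round $t$ onward when the earlier reports were zero, $v_t=v$, and the agent is truthful from round $t$ on.

Suppose $0$ and $v$ are in the support of $F$. Consider the deviation that reports $v'$ after the values $0,\dots,0,v$, and is otherwise truthful. Optimality of truth-telling gives
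$$G_t(v;F)\ge G_t(v';F)+(v-v')\chi_t(v').$$
This extends to every finitely supported $F$ and all $v,v'$. To see this, mix $F$ with a vanishing mass on $\{0,v\}$, and note that both sides are polynomials in that mass.

Thus $G_t(\cdot;F)$ is convex with subgradient $\chi_t$, and
$$G_t(v;F)=G_t(0;F)+\int_0^v\chi_t(s)\,ds .$$
Also, $G_t(0;F)$ equals $\mathbb E_FG_{t+1}(v;F)$ minus an expected payment that does not depend on $F$. By induction, the total truthful utility is
$$U(F)=\text{const}+\mathbb E_F\Psi(v),\qquad \Psi(v)=\sum_t\int_0^v\chi_t(s)\,ds .$$

**Step 2: Two deviations.** An agent whose value is always $1/2$ can always report $1$. They receive at most $T/2$ items, so
$$\Psi(1)-\Psi(1/2)\le T/4 .$$
Let $N$ be the expected number of items allocated at value $1/2$ when values are uniform on $\{0,1/2\}$. An agent with values uniform on $\{0,1\}$ can halve every report. This gives
$$N/2\le\tfrac12\big(\Psi(1)-\Psi(1/2)\big)\le T/8 .$$
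The expected welfare $N/2$ is thus at most $T/8$. The hindsight optimum is
$$\tfrac12\,\mathbb E\min\{\mathrm{Bin}(T,1/2),\,T/2\}\ge T/4-\sqrt T/8,$$
which proves the claim. ∎
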